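# A short proof of superexponential dissipation on the torus, with smooth flows in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowan constructed incompressible flows for which a solution of the advection–diffusion equation decays faster than exponentially: a bounded flow on $\mathbb T^2$, a Lipschitz flow on $\mathbb T^3$, and a uniformly smooth flow on $\mathbb T^4$. We prove all three theorems by one elementary construction, in which exact solutions are obtained by solving a quadratic equation. The construction also gives a uniformly smooth flow on $\mathbb T^2$ with decay $e^{-t^5/C}$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider
$$\partial_t\theta=\Delta\theta+u\cdot\nabla\theta\qquad\text{on }[0,\infty)\times\mathbb T^d,\tag{1}$$
where $u$ is real and divergence-free. Write $\|\cdot\|$ for the $L^2$ norm. The energy identity $\frac{d}{dt}\|\theta\|^2=-2\|\nabla\theta\|^2$ shows that solutions are unique and that $\|\theta(t)\|$ is nonincreasing. For mean-zero data it gives $\|\theta(t)\|\le e^{-t}\|\theta(0)\|$.

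### Previous results

For bounded $u$, no nonzero solution decays faster than double exponentially (Poon [8], Miles and Doering [5]). Krymskii, Logunov and Pagano [2] attained that rate on $\mathbb T^2$ with a complex-valued drift. For real incompressible flows, Rowan [9, Theorems 1.1–1.3] proved that there are a field $u$ and nonzero smooth data in each of the following cases.

| | $d$ | Regularity of $u$ | Bound on $\Vert\theta(t)\Vert/\Vert\theta(0)\Vert$ |
|---|---|---|---|
| (R1) | 2 | $L^\infty_{t,x}$ | $C\exp(-C^{-1}e^{t/C})$ |
| (R2) | 3 | $L^\infty_tW^{1,\infty}_x$ | $Ce^{-t^2/C}$ |
| (R3) | 4 | $L^\infty_tW^{j,\infty}_x$ for all $j$ | $e^{-tf(t)}$, for some increasing $f\to\infty$ |

Rowan's proof controls an infinite system of ODEs for the Fourier coefficients. A feedback control empties one mode, and a Newton iteration on infinitely many time intervals removes the errors created in the others. Cases (R2) and (R3) need further constructions based on Legendre's three-square theorem. I know of no other proof of these results. The recent whole-space example of Kukavica and Xu [3] uses (R1) as an input.

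### What is new

**Theorem.** There are an integer $n_0\ge1$, a constant $C$, and two smooth real divergence-free fields on $[0,\infty)\times\mathbb T^2$ for which the solution of (1) with $\theta(0)=\cos(n_0x_1)$ behaves as follows.

**(a)** The first field is bounded, and for all $t\ge0$,
$$\|\theta(t)\|\le C\exp(-C^{-1}e^{t/C})\,\|\theta(0)\|.$$

**(b)** The second field satisfies $\sup_{t\ge0}\|u(t)\|_{C^j(\mathbb T^2)}<\infty$ for every $j$, and for all $t\ge0$,
$$\|\theta(t)\|\le e^{-t^5/C}\,\|\theta(0)\|.$$

Part (a) is (R1). Part (b) holds on every $\mathbb T^d$ with $d\ge2$: use the field $(u_1,u_2,0,\dots,0)$ and let everything depend only on $x_1,x_2$. It therefore implies (R2), and (R3) with $f(t)=t^4/C$.

To my knowledge, superexponential decay on $\mathbb T^2$ was not previously known even for uniformly Lipschitz flows. We do not settle Rowan's question of whether a uniformly smooth flow can give the double exponential rate.

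The proof is self-contained. It uses calculus, the energy identity, and the implicit function theorem for one scalar equation.

### The idea

Put $e_a=e^{ia\cdot x}$ and $h_a=e^{-|a|^2t}e_a$. We pass from $e_{(n,0)}$ to $e_{(n+1,0)}$ through an intermediate mode $e_c$, with $|c|$ slightly larger than $n+1$.

A shear parallel to the $x_2$-axis does not affect $e_{(n,0)}$, but it can *slow down* the decay of $e_c$, so much that $e_c$ becomes the slower of the two. We therefore insert a small multiple of $e_c$, apply this shear until $e_c$ dominates, and remove the small remainder of $e_{(n,0)}$. We then exchange $e_c$ for $e_{(n+1,0)}$ in the same way, with the heat flow in place of the shear.

In each step we only need to construct a complex solution *without zeros*. For such a solution, the velocity can be read off from the equation.

Moving between pure complex modes by shears, and the observation that moving to a lower frequency is cheap, are due to Rowan [9]. Switching between explicit solutions with cutoffs, and altering decay rates so that one solution overtakes another, come from the unique continuation counterexamples of Pliś [7], Miller [6] and Meshkov [4]; see also [2]. Section 2 uses the classical Madelung splitting into modulus and phase, in the spirit of the flatness method of control theory [1].

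## 2. Correcting an ansatz to an exact solution

Let $a,b\in\mathbb Z^2$ be linearly independent. Put $b^\perp=(-b_2,b_1)$ and $s=b\cdot x\in\mathbb T$. Consider an ansatz $\psi=e_a(x)\phi(t,s)$, where $\phi$ is smooth and nowhere zero. Then
$$P=\frac{b\cdot\nabla\psi}{|b|^2\psi},\qquad E=\frac{\Delta\psi-\partial_t\psi}{|b|^2\psi}$$
are functions of $(t,s)$.

Let $A(t)$ and $S(t,s)$ be real and smooth, with $A(0)=0$, and set $\theta=\psi e^{A+iS}$. The product rule gives
$$\frac{\partial_t\theta-\Delta\theta}{\theta}=A'+iS_t-|b|^2\big(E+2iPS_s+iS_{ss}-S_s^2\big).$$
The real part vanishes exactly when
$$S_s^2+2(\operatorname{Im}P)S_s=\operatorname{Re}E-A'/|b|^2.\tag{2}$$
Also, $b^\perp\cdot\nabla\theta=i(a\cdot b^\perp)\theta$. Hence, **if (2) holds, then $\theta$ solves (1) with**
$$u=\frac{b^\perp}{a\cdot b^\perp}\,V(t,b\cdot x),\qquad V=S_t-|b|^2\big(\operatorname{Im}E+2(\operatorname{Re}P)S_s+S_{ss}\big).\tag{3}$$
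This field is real and divergence-free.

Equation (2) is a quadratic equation for $S_s$. We use the free number $A'(t)$ to make $S$ periodic. Write $\operatorname{osc}F=\max_sF-\min_sF$.

**Lemma 1.** Let $p$ and $F$ be smooth real functions of $s\in\mathbb T$ and of a parameter in an open subset of $\mathbb R^N$. Suppose that $\operatorname{osc}F<\min_sp^2$ for each value of the parameter. Then there are a real number $\mu$ and a smooth real function $S$ on $\mathbb T$, both depending smoothly on the parameter, such that
$$S_s^2+2pS_s=F-\mu,\qquad |pS_s|\le\operatorname{osc}F.$$
At parameter values where $F\equiv0$, we have $\mu=0$ and $S\equiv0$.

*Proof.* For a fixed parameter, $p$ has no zeros and so has constant sign. For $\mu<\min_s(p^2+F)$, a range that contains $[\min F,\max F]$, put
$$q=p\left(\sqrt{1+\frac{F-\mu}{p^2}}-1\right).$$
Then $q(q+2p)=F-\mu$.

We have $q/p\ge0$ when $\mu=\min F$, and $q/p\le0$ when $\mu=\max F$. Moreover $\partial_\mu\int_{\mathbb T}q\,ds\ne0$. Thus $\int_{\mathbb T}q\,ds=0$ for exactly one $\mu$. This value lies in $[\min F,\max F]$, and it depends smoothly on the parameter by the implicit function theorem.

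Take $S=\int_0^sq$, which is periodic. Since $|q+2p|\ge|p|$, we get $|pq|\le|F-\mu|\le\operatorname{osc}F$. If $F\equiv0$, then $\mu=0$ and $q\equiv0$. ∎

## 3. Two moves

Write $f\rightsquigarrow g$ if (1) carries $f$ to a positive multiple of $g$, for some smooth real divergence-free field that vanishes near both ends of its time interval. Such moves can be concatenated. Put $|u|_j=\sup_t\|u(t)\|_{C^j(\mathbb T^2)}$. Constants $C$ are absolute, and constants $C_j$ depend only on $j$.

Throughout, $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant. Define
$$a_n=(n,0),\qquad c_n=(k,\ell),\qquad k=\lceil40\sqrt n\,\rceil,$$
where $\ell$ is the least positive integer for which $|c_n|\ge n+2$. Then $|c_n|\le n+3$, so
$$n\le|c_n|^2-|a_{n+1}|^2\le|c_n|^2-|a_n|^2\le7n.\tag{4}$$
Also, $c_n/n\to(0,1)$ as $n\to\infty$.

**Lemma 2 (inserting or removing a small mode).** There is an absolute constant $\eta_0>0$ with the following property. Let $\{a,c\}$ be $\{a_n,c_n\}$ or $\{a_{n+1},c_n\}$, in either order, and let $0<\eta\le\eta_0$. Then
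$$e_a\rightsquigarrow e_a+\eta e_c\qquad\text{and}\qquad e_a+\eta e_c\rightsquigarrow e_a,$$
each in time $1/n$ and with $|u|_j\le C_jn^j\eta$ for all $j\ge0$.

*Proof.* Put $b=c-a$, $\sigma=a\cdot b/|b|^2$ and $D=|c|^2-|a|^2$. Then $|D|\le7n$, and as $n\to\infty$,
$$\sigma\to-\tfrac12,\qquad |b|/n\to\sqrt2,\qquad |a\cdot b^\perp|/n^2\to1.\tag{5}$$

For insertion, fix a smooth function $\chi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and put $z=\eta e^{D/n}$. For removal, replace $\chi$ by $1-\chi$ and put $z=\eta$. On $0\le t\le1/n$, take
$$\psi=h_a+z\chi(nt)h_c=h_a(1+we^{is}),\qquad w=z\chi(nt)e^{-Dt}.$$
Up to a positive factor, $\psi$ has the required initial and final values. Since $h_a$ and $h_c$ solve the heat equation,
$$P=i\sigma+\frac{iwe^{is}}{1+we^{is}},\qquad E=\frac{\nu e^{is}}{1+we^{is}},\qquad\text{where }\ \nu=-\frac{zn\chi'(nt)e^{-Dt}}{|b|^2}.$$
Because $|Dt|\le7$,
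$$|w|\le C\eta,\qquad|w'|\le Cn\eta,\qquad|\nu|\le C\eta/n,\qquad|\nu'|\le C\eta.\tag{6}$$

Regard $p=\operatorname{Im}P$ and $F=\operatorname{Re}E$ as functions of $s$ and of the parameter $(\sigma,w,\nu)\in\mathbb R^3$. At $(-\frac12,0,0)$ we have $p=-\frac12$ and $F=0$. So Lemma 1 applies on a neighbourhood of a small closed ball $B$ centred at this point, on which $|w|<1$. It gives smooth functions $\mu(\sigma,w,\nu)$ and $S(\sigma,w,\nu,s)$ that do not depend on $n$ or $\eta$.

By (5) and (6), the path $(\sigma,w(t),\nu(t))$ stays in $B$ if $n_0$ is large and $\eta_0$ is small. Evaluate $\mu$ and $S$ along this path and set $A'=|b|^2\mu$. Then (2) holds.

Both $E$ and $S$ vanish identically in $s$ when $\nu=0$. Near the ends of the time interval we have $\nu=0$, so there $u=0$ and $\theta=e^A\psi$. This gives the two moves.

For the same reason, the bracket in (3) is a fixed smooth function on $B\times\mathbb T$ that vanishes when $\nu=0$. Its $j$th derivative in $s$ is therefore bounded by $C_j|\nu|$. Applying the chain rule to $S_t$, we obtain
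$$|\partial_s^jV|\le C_j\big(|w'|+|\nu'|+|b|^2|\nu|\big)\le C_jn\eta.$$
Now (3) and (5) give $|u|_j\le C_jn^j\eta$. ∎

Fix $G\in C_c^\infty(0,1)$ with $0\le G\le\frac16$ and $\int_0^1G^2\ge\frac1{40}$. Then fix a constant $L\ge4$ such that $L\ge3\max|G'|$ and $e^{-L/2}\le\eta_0$.

The second move has two parameters, an integer frequency $m$ and a duration $\tau$. We require
$$1\le m\le\sqrt n,\qquad\tau\ge\frac{L}{m\sqrt n}.\tag{7}$$

**Lemma 3 (the higher mode overtakes the lower).** Assume (7). There is $\Gamma\ge e^{n\tau}$ such that, for every $\eta>0$,
$$e_{a_n}+\eta e_{c_n}\rightsquigarrow e_{a_n}+\Gamma\eta\,e_{c_n}$$
in time $\tau$, with $|u|_j\le C_jm^j$ for all $j\ge0$.

*Proof.* Use Section 2 with $a=c_n$ and $b=(m,0)$, so that $s=mx_1$. Put $\sigma=k/m$ and $g(t)=G(t/\tau)$, and take
$$\psi=h_{c_n}\exp(\sigma g\cos s).$$
Direct differentiation gives
$$P=\sigma(i-g\sin s),\qquad E=\sigma^2(F-2ig\sin s),$$
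where
$$F=g^2\sin^2s-\nu\cos s,\qquad\nu=\frac mk\,g+\frac{g'}{km}.$$
By (7), $m/k\le\frac1{40}$ and $km\tau\ge40L$. Hence
$$|\nu|\le\tfrac1{240}+\tfrac1{120}<\tfrac1{72},\qquad|g'|+|\nu'|\le C/\tau.$$

On the rectangle $|g|\le\frac16$, $|\nu|\le\frac1{72}$, we have $\operatorname{osc}F\le\frac1{18}$. Apply Lemma 1 on a neighbourhood of this rectangle, with $p=1$ and parameter $(g,\nu)$. It gives fixed smooth functions $\mu(g,\nu)$ and $W(g,\nu,s)$ that satisfy, on the rectangle,
$$W_s^2+2W_s=F-\mu,\qquad|W_s|\le\tfrac1{18}.\tag{8}$$
Then (2) holds with $S=\sigma W$ and $A'=k^2\mu$. Formula (3) becomes
$$u=(0,V/\ell),\qquad V=\frac km\,W_t+2k^2g\,(1+W_s)\sin s-km\,W_{ss}.\tag{9}$$
By the chain rule and (7),
$$|\partial_s^jV|\le C_j\Big(\frac{k}{m\tau}+k^2+km\Big)\le C_jn.$$
Since $\ell\ge n/2$, this gives $|u|_j\le C_jm^j$.

Near $t=0$ and $t=\tau$ we have $g=\nu=0$, so there $u=0$ and $\theta=e^Ah_{c_n}$. To estimate $A(\tau)$, average the equation in (8) over $s$. This gives $\mu\ge\frac12g^2-\frac1{324}$, and hence
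$$A(\tau)=k^2\int_0^\tau\mu\,dt\ge1600\,n\tau\Big(\frac1{80}-\frac1{324}\Big)\ge8n\tau.$$

Finally, $u$ is parallel to the $x_2$-axis, so $h_{a_n}$ solves (1) with the same field. By linearity, so does $h_{a_n}+\eta\theta$. This solution performs the stated move with
$$\Gamma=\exp\big(A(\tau)-(|c_n|^2-|a_n|^2)\tau\big),$$
and $\Gamma\ge e^{n\tau}$ by (4). ∎

## 4. Proof of the theorem

**One cycle.** Let $m$ and $\tau$ satisfy (7), and put $\eta=e^{-n\tau/2}$. Since $n\tau\ge L$, we have $\eta\le\eta_0$ and $4/n\le\tau$. Perform the six moves
$$e_{a_n}\ \rightsquigarrow\ e_{a_n}+\eta e_{c_n}\ \rightsquigarrow\ \eta_1e_{a_n}+e_{c_n}\ \rightsquigarrow\ e_{c_n},$$
$$e_{c_n}\ \rightsquigarrow\ e_{c_n}+\eta e_{a_{n+1}}\ \rightsquigarrow\ \eta_2e_{c_n}+e_{a_{n+1}}\ \rightsquigarrow\ e_{a_{n+1}}.$$

The middle move in the first row is Lemma 3. The middle move in the second row is the heat flow, with $u=0$, for time $\tau$. By Lemma 3 and (4) respectively, each multiplies the ratio of the new coefficient to the old one by at least $e^{n\tau}=\eta^{-2}$. Thus $0<\eta_1,\eta_2\le\eta$, and Lemma 2 provides the other four moves.

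The six moves take time $2\tau+4/n\le3\tau$. Afterwards, keep $u=0$ until time $4\tau$. This last stretch multiplies the solution by a factor of at most $e^{-n^2\tau}$, and the norm does not increase before it. So, in time $4\tau$, the cycle carries $e_{a_n}$ to $\beta e_{a_{n+1}}$, with
$$0<\beta\le e^{-n^2\tau},\qquad|u|_j\le C_j\big(m^j+n^je^{-n\tau/2}\big).\tag{10}$$

**Iteration.** Start from $\theta(0)=e_{a_{n_0}}$ and run the cycles $n=n_0,n_0+1,\dots$ in succession. In cycle $n$, use a frequency $m_n$, chosen below, and $\tau_n=L/(m_n\sqrt n)$.

Cycle $n$ starts at time $t_n=4\sum_{r=n_0}^{n-1}\tau_r$. Since $\tau_r\ge L/r$, we have $t_n\to\infty$, so the resulting field is smooth on $[0,\infty)\times\mathbb T^2$. By (10) and the monotonicity of the norm,
$$\|\theta(t)\|\le\exp\Big(-\sum_{r=n_0}^nr^2\tau_r\Big)\|\theta(0)\|\qquad\text{for }t_{n+1}\le t\le t_{n+2}.\tag{11}$$

**(a)** Take $m_n=\lfloor\sqrt n\rfloor$. The field is bounded, by (10) with $j=0$. Here $L/n\le\tau_n\le2L/n$, so in (11) we have $t\le C\log n$. The sum in (11) is at least $n\ge e^{t/C}$.

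**(b)** Take $m_n=1$, so that $\tau_n=L/\sqrt n$. In cycle $n$, (10) gives
$$|u|_j\le C_j\big(1+n^je^{-L\sqrt n/2}\big),$$
which is bounded in $n$ for every $j$. In (11) we have $t\le C\sqrt n$, and the sum is at least $n^{5/2}/C$. After enlarging $C$, it is therefore at least $t^5/C$.

In both cases $\operatorname{Re}\theta$ solves (1) with data $\cos(n_0x_1)$. Passing to the real part costs a factor $\sqrt2$ in (11), and the bounded interval $[0,t_{n_0+1}]$ costs another constant factor. This proves (a), and it proves (b) up to a constant prefactor.

To remove that prefactor, choose $T$ so that $Ce^{-t^5/C}\le e^{-t^5/(2C)}$ for $t\ge T$. For $t\le T$, use the mean-zero bound from Section 1 and $e^{-t}\le e^{-t^5/T^4}$. This proves (b). ∎

## References

[1] M. Fliess, J. Lévine, P. Martin and P. Rouchon, *Flatness and defect of non-linear systems: introductory theory and examples*, Internat. J. Control 61 (1995).

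[2] S. Krymskii, A. Logunov and F. Pagano, *Eigenfunctions with double exponential rate of localization*, arXiv:2501.15354 (2025).

[3] I. Kukavica and Q. Xu, *Quantitative parabolic decay with bounded drift*, arXiv:2610.02685 (2026).

[4] V. Z. Meshkov, *On the possible rate of decay at infinity of solutions of second order partial differential equations*, Math. USSR-Sb. 72 (1992).

[5] C. J. Miles and C. R. Doering, *Diffusion-limited mixing by incompressible flows*, Nonlinearity 31 (2018).

[6] K. Miller, *Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with Hölder continuous coefficients*, Arch. Rational Mech. Anal. 54 (1974).

[7] A. Pliś, *On non-uniqueness in Cauchy problem for an elliptic second order differential equation*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 11 (1963).

[8] C.-C. Poon, *Unique continuation for parabolic equations*, Comm. Partial Differential Equations 21 (1996).

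[9] K. Rowan, *Superexponential dissipation enhancement on $\mathbb T^d$*, arXiv:2509.02081 (2025).
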